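\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\imm}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\title{Functional determinants for the second variation:\\ an exact formula and its rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the principal value determinant of the second variation of an optimal control problem is the ratio of two finite determinants built from the Jacobi equation. The boundary conditions, the corank of the extremal and the metrics at the endpoints are arbitrary. We only ask that the Legendre form be definite and that the Jacobi equation have integrable coefficients. For data of bounded variation we also prove a two-term Weyl law, which gives the rate of convergence of the product and answers a question of Agrachev. For continuous data the convergence can be arbitrarily slow.
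\end{abstract}

\section{Introduction}

This paper is about the determinant of the Hessian of an optimal control problem. Under the Legendre condition the Hessian has the form $I+K$ with $K$ compact. The eigenvalues of $K$ typically behave like $\pm\xi/j$, where $\xi$ is called the \emph{capacity}. So $K$ is not trace class, and the product of the eigenvalues of $I+K$ can converge only as a principal value.

Agrachev \cite{A} showed that it does converge for fixed endpoints and piecewise analytic data, and computed it from the Jacobi equation. Baranzini \cite[Theorem 1]{B} treated general boundary conditions, and his theorem is our starting point. It concerns strictly normal extremals satisfying the strong Legendre condition. It assumes in addition that the data are piecewise analytic, or that there are at most two controls, or that $K$ is trace class. It holds for almost every choice of metrics at the endpoints, and it gives the determinant up to an exponential factor that has to be computed separately.

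Theorem~\ref{thm:main} below needs neither strict normality nor any of the three additional assumptions, and it weakens the Legendre condition. It holds for all metrics and for a larger class of scalar products. The normalizing constant is explicit and there is no exponential factor.

It is then natural to ask how fast the product converges, which is a question about the remainder in the Weyl law for $K$. For piecewise analytic data the $j$-th eigenvalue is $\xi/j+O(j^{-3/2})$ by \cite[Theorem 1]{B2}, while \cite[Theorem 1]{A} states the remainder $O(j^{-5/3})$. In \cite[Remark 3]{A} Agrachev suggests that analyticity is unnecessary and that the remainder might be $O(j^{-2})$. Theorem~\ref{thm:weyl} answers both points. For data of bounded variation there is an explicit second term of order $j^{-3/2}$, which does not vanish in general. The remainder is $O(j^{-2})$ if moreover the Goh matrix is uniformly invertible. For continuous data only the leading term survives. We do not determine the optimal remainder in intermediate classes, such as H\"older classes.

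Several of our tools are classical. The use of entire functions of Cartwright class to sum eigenvalues in the principal value sense is due to M.~G.~Krein, see \cite{GK1,GK2,MS}, and we claim no novelty for Proposition~\ref{prop:krein}. The leading term of the Weyl law also belongs to the theory of canonical systems \cite{GK2}; in dimension two it is the Krein--de Branges formula \cite{R}. The reduction of a finite rank perturbation of a Volterra operator to a finite determinant is standard \cite{GM}. Hill-type formulas for Lagrangian systems are proved in \cite{BT}. Those of \cite{HOW} for Hamiltonian systems use a determinant defined by Fourier truncation, which in general is not the product of the eigenvalues.

The paper is organized as follows. Section~\ref{sec:statements} contains the statements, and Section~\ref{sec:second} the representations of the second variation that we use. Section~\ref{sec:hill} gives Hill-type formulas and examples. The two main theorems are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and the classical results they rely on are stated in the Appendix. References to \cite{A,B,B2,HOW} are to the arXiv versions.

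\subsection{Problem statement and main results}\label{sec:statements}

Let $M$ be a manifold of dimension $n$, let $U\subseteq\R^k$ be open, and let $N\subseteq M\times M$ be a submanifold of dimension $d$. We consider the problem
\[
\dot q=f^t_u(q),\qquad (q(0),q(1))\in N,\qquad \int_0^1\varphi^t(u,q)\,dt\to\min .
\]
The data are smooth in $(u,q)$, with derivatives locally bounded and measurable in $t$. Put $h^t_u(\lambda)=\langle\lambda,f^t_u\rangle-\alpha\varphi^t(u,\cdot)$ with $\alpha\in\{0,1\}$, and fix an extremal $\lambda_t$, normal or abnormal, with control $\tilde u$. Let $\tilde\Phi_t$ be the flow of $\vec h^t_{\tilde u(t)}$, write $\tilde\Phi_*=d_{\lambda_0}\tilde\Phi_1$, and set
\[
Z_t=(\tilde\Phi_t)_*^{-1}\,\partial_u\vec h^t_u(\lambda_t)\big|_{u=\tilde u(t)},\qquad
H_t=\partial_u^2h^t_u(\lambda_t)\big|_{u=\tilde u(t)} .
\]
On $T_{\lambda_0}T^*M$ we use Darboux coordinates $(p,q)$ in which the fibre is $\Pi=\{q=0\}$. We write $J(p,q)=(-q,p)$, $\sigma=\langle J\cdot,\cdot\rangle$ and $Z_t=\binom{Y_t}{X_t}$. A star denotes transposition. Our only assumption is
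\begin{equation}\tag{L}\label{L}
H_t<0\ \text{ for a.e. } t,\qquad \int_0^1\|Z_tH_t^{-1}Z_t^*\|\,dt<\infty .
\end{equation}
It follows from the strong Legendre condition. Its second half says that the Jacobi equation has integrable coefficients. Replacing $Z_t$ by $Z_t(-H_t)^{-1/2}$, we assume from now on that $H_t=-I$ and $Z\in L^2$.

The boundary conditions are described by two linear maps $T_0,T_1:\R^d\to\R^n$ and a symmetric $d\times d$ matrix $B$, see Section~\ref{sec:second}. To $v=(x,u)$ in $\cH=\R^d\oplus L^2([0,1],\R^k)$ we associate the curve $q_t=T_0x+\int_0^tX_\tau u_\tau\,d\tau$. The second variation is
\begin{equation}\label{eq:Q}
Q(v)=Q_{Y,B}(v)=\int_0^1\big(|u_t|^2+2\langle Y_tu_t,q_t\rangle\big)dt+\langle Bx,x\rangle
\end{equation}
on the space $\cV=\{v\in\cH: q_1=T_1x\}$. From here on $X,Y\in L^2$, $T_0$, $T_1$ and $B=B^*$ may be arbitrary.

As a scalar product on $\cV$ we allow any form $Q_0=Q_{Y^0,B^0}$ of the same type that is positive definite on $\cV$. The \emph{standard} scalar products are the forms $Q_{0,G}$ with $G>0$; these are the ones used in \cite{A,B}. The relation $Q(v,v')=Q_0((I+K)v,v')$ defines a compact self-adjoint operator $K$ on $(\cV,Q_0)$. Repeating its eigenvalues $\mu$ according to multiplicity, we put
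\begin{equation}\label{eq:pv}
\det(I+sK)=\lim_{\epsilon\to0}\prod_{|\mu|>\epsilon}(1+s\mu),\qquad
\tr K=\lim_{\epsilon\to0}\sum_{|\mu|>\epsilon}\mu ,
\end{equation}
and $\det Q=\det(I+K)$.

We now define the finite determinant. Let
\[
\Gamma=\int_0^1X_tX_t^*\,dt,\qquad D=T_1-T_0,\qquad E=\imm\Gamma+\imm D .
\]
The space $E$ is the image of the constraint map $\rho(v)=q_1-T_1x$. For a strictly normal extremal $E=\R^n$. Given $(x,p)\in\R^d\oplus E$, let $(p_t,q_t)$ be the solution of the \emph{Jacobi equation}
\begin{equation}\label{eq:jacobi}
\dot\eta=Z_tZ_t^*J\eta,\qquad \eta(0)=(p,T_0x).
\end{equation}
Let $\fD(Y,B)$ be the determinant of the endomorphism
\begin{equation}\label{eq:M}
(x,p)\mapsto\big(Bx+T_1^*p_1-T_0^*p,\ q_1-T_1x\big)
\end{equation}
of $\R^d\oplus E$. The \emph{characteristic function} of $Q$ is
\[
\fp(s)=\fD\big(Y^0+s(Y-Y^0),\,B^0+s(B-B^0)\big),\qquad s\in\mathbb C .
\]

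\begin{thm}\label{thm:main}
Assume \eqref{L}. For every scalar product $Q_0$ as above, $\fp(0)>0$, the limits \eqref{eq:pv} exist, and for all $s\in\mathbb C$
\[
\det(I+sK)=\frac{\fp(s)}{\fp(0)},\qquad \tr K=\frac{\fp'(0)}{\fp(0)} .
\]
\end{thm}

In particular $\det Q=\fD(Y,B)/\fD(Y^0,B^0)$. A change of scalar product therefore multiplies $\det Q$ by a positive constant independent of $Q$.

\begin{rmrk}
For a strictly normal extremal and a standard scalar product, \eqref{eq:M} is the boundary value problem behind the function $\fp_Q$ of \cite{B}. The dilation $\delta^s$ used there replaces $Y$ by $sY$, and the shears $A_i^s$ replace $B$ by $sB+(1-s)G$. Theorem~\ref{thm:main} thus shows that there are no exceptional metrics, and that the exponential factor of \cite[Theorems 1 and 4]{B} is identically $1$.
\end{rmrk}

\begin{cor}\label{cor:standard}
Put $\Theta=\int_0^1Y_tX_t^*dt$ and $\Omega=\int_0^1\!\int_0^tX_tZ_t^*JZ_\tau X_\tau^*\,d\tau dt$. For $Q_0=Q_{0,G}$ we have
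\[
\fp(0)=\det G\,\det\big((\Gamma+DG^{-1}D^*)|_E\big),
\]
\[
\tr K=\tr\left[\begin{pmatrix}G&D^*\\-D&\Gamma\end{pmatrix}^{-1}\begin{pmatrix}B-G&T_1^*\Theta\\-\Theta^*T_0&\Omega\end{pmatrix}\right],
\]
where the block matrices act on $\R^d\oplus E$.
\end{cor}

For the second result, let $\cN_\pm(r)$ be the number of eigenvalues of $\pm K$ greater than $1/r$. The \emph{Goh matrix} and the capacity are
\[
A_t=Z_t^*JZ_t,\qquad \xi=\frac1{2\pi}\int_0^1\tr|A_t|\,dt,\qquad\text{where } |A|=(A^*A)^{1/2}.
\]
At points where $Z$ is differentiable, let $C_t$ be the symmetric matrix with $\langle C_tw,w\rangle=\sigma(Z_tw,\dot Z_tw)$. This is the \emph{generalized Legendre form}. Let $C_t^\circ$ be its restriction, as a quadratic form, to $\ker A_t$, and let $(C_t^\circ)_\pm\ge0$ be the positive and negative parts of $C_t^\circ$. Put
\[
\gamma_\pm=\frac1\pi\int_0^1\tr\sqrt{(C^\circ_t)_\pm}\,dt .
\]

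\begin{thm}\label{thm:weyl}
Assume \eqref{L} and let $Q_0$ be a standard scalar product.
\begin{itemize}
\item[(i)] $\cN_\pm(r)=\xi r+o(r)$ as $r\to\infty$.
\item[(ii)] If $Z$ has bounded variation, then
\[
\cN_\pm(r)=\xi r+\gamma_\pm\sqrt r+o(\sqrt r),
\]
and for each $s\in\mathbb C$, as $\epsilon\to0$,
\[
\prod_{|\mu|>\epsilon}(1+s\mu)=\frac{\fp(s)}{\fp(0)}\Big(1-s(\gamma_+-\gamma_-)\sqrt\epsilon+o(\sqrt\epsilon)\Big).
\]
\item[(iii)] If $Z$ has bounded variation and $A_t^{-1}$ exists and is bounded, then $\cN_\pm(r)=\xi r+O(1)$.
\item[(iv)] Let $\omega(r)$ be a bounded positive function decreasing to $0$. There is a continuous $Z$, with $n=k=1$ and fixed endpoints, such that neither $\cN_+(r)/r-\xi$ nor $\tr K-\sum_{|\mu|>1/r}\mu$ is $O(\omega(r))$.
\end{itemize}
\end{thm}

\begin{rmrk}
Let $\xi>0$ and let $\mu_j^\pm$ be the positive eigenvalues of $\pm K$ in decreasing order. Then (ii) reads
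\[
\mu_j^\pm=\frac{\xi}{j}+\frac{\gamma_\pm\sqrt\xi}{j^{3/2}}+o(j^{-3/2}),
\]
and (iii) reads $\mu_j^\pm=\xi/j+O(j^{-2})$. No condition on the rank of $A_t$ is needed in (ii). It applies, for instance, whenever the strong Legendre condition holds and the original $Z_t$ and $H_t$ are piecewise $C^1$.
\end{rmrk}

\section{The second variation}\label{sec:second}

In this section we derive \eqref{eq:Q} and give two further representations of $Q$, one for each of the main theorems.

Let $Ann(N)$ be the set of pairs of covectors $(\lambda,\lambda')$ over $N$ such that $\langle\lambda,e\rangle=\langle\lambda',e'\rangle$ for all $(e,e')$ tangent to $N$. Put
\[
\Lambda=\{(\eta_0,\tilde\Phi_*^{-1}\eta_1):(\eta_0,\eta_1)\in T_{(\lambda_0,\lambda_1)}Ann(N)\}.
\]
This subspace is Lagrangian for $(-\sigma)\oplus\sigma$. Its projection to the $q$-components has dimension $d$, and we parametrize it by $x\mapsto(T_0x,T_1x)$. For two elements $((a_0,T_0x),(a_1,T_1x))$ and $((a_0',T_0x'),(a_1',T_1x'))$ of $\Lambda$, the number $\langle a_0,T_0x'\rangle-\langle a_1,T_1x'\rangle$ is symmetric in the two elements, because $\Lambda$ is Lagrangian. Hence it depends only on $x$ and $x'$, and we define $B$ by equating it to $\langle Bx,x'\rangle$.

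The second variation is the Hessian of the Lagrange function on the kernel of the linearized constraints. It is computed in \cite[Chapter 20]{AS} for fixed endpoints and in \cite{ABB} in general; see also \cite[Section 2]{B}. It equals
\[
\int_0^1\Big(|u_t|^2-\sigma\Big(\eta_0+\int_0^tZ_\tau u_\tau d\tau,\,Z_tu_t\Big)\Big)dt+\sigma\Big(\eta_0+\int_0^1Z_tu_t\,dt,\,\eta_1\Big),
\]
where $(\eta_0,\eta_1)\in\Lambda$ and $\eta_0+\int_0^1Z_tu_t\,dt-\eta_1\in\Pi$. Write $\eta_i=(a_i,T_ix)$ and $p_t=a_0+\int_0^tY_\tau u_\tau d\tau$. The constraint becomes $q_1=T_1x$, and the two symplectic terms add up to
\[
\int_0^1\big(\langle q,\dot p\rangle-\langle p,\dot q\rangle\big)dt+\langle p_1-a_1,q_1\rangle
=2\int_0^1\langle q,\dot p\rangle\,dt+\langle a_0,q_0\rangle-\langle a_1,q_1\rangle .
\]
This is \eqref{eq:Q}. Conversely, any bounded measurable $X$ and $Y$ occur for the zero extremal of $\dot q=X_tu$ with cost $\frac12|u|^2+\langle Y_tu,q\rangle$.

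\subsection{The bordered operator}

We give $\cH\oplus E$ its Euclidean scalar product. For $(x,u,p)\in\cH\oplus E$ put $p_t=p+\int_0^tY_\tau u_\tau d\tau$, and define
\begin{equation}\label{eq:B}
\cB(x,u,p)=\big(Bx+T_1^*p_1-T_0^*p,\ \ u_t-X_t^*p_t+Y_t^*q_t,\ \ q_1-T_1x\big).
\end{equation}
We also need the Volterra operator
\[
(Vu)_t=-Z_t^*J\int_0^tZ_\tau u_\tau\,d\tau=Y_t^*\int_0^tX_\tau u_\tau d\tau-X_t^*\int_0^tY_\tau u_\tau d\tau ,
\]
extended by zero on $\R^d\oplus E$. Its kernel is square integrable, so $V$ is Hilbert--Schmidt and quasinilpotent. Both $\cB$ and $V$ are affine in $(Y,B)$, and $\cB-I-V$ has finite rank.

\begin{lemma}\label{lem:bordered}
\begin{itemize}
\item[(a)] If $v\in\cH$, $p\in E$ and $v'\in\cV$, then $\langle\cB(v,p),(v',0)\rangle=Q(v,v')$.
\item[(b)] $\det\big((I+V)^{-1}\cB\big)=\fD(Y,B)$, also for complex $Y$ and $B$.
\item[(c)] If $Q$ is positive definite on $\cV$, then it is coercive and $\cB$ is invertible.
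\end{itemize}
\end{lemma}

\begin{proof}
(a) Integrate $\int_0^1\langle p_t,X_tu_t'\rangle dt=\int_0^1\langle p_t,\dot q'_t\rangle dt$ by parts. The boundary terms cancel $\langle T_1^*p_1-T_0^*p,x'\rangle$, because $q_i'=T_ix'$ for $i=0,1$. What remains is the polarization of \eqref{eq:Q}.

(b) In the splitting $L^2\oplus(\R^d\oplus E)$, the upper left block of $\cB$ is $I+V$. The determinant in question is therefore that of the Schur complement of this block. The Schur complement sends $(x,p)$ to the first and third components of \eqref{eq:B}, where $u$ is chosen so that the second component vanishes. This choice means $u_t=Z_t^*J(p_t,q_t)$, that is, $(p_t,q_t)$ solves \eqref{eq:jacobi}. So the Schur complement is \eqref{eq:M}.

(c) Both $Q$ and $\cB$ are compact perturbations of the identity. This gives coercivity, and it remains to show that $\cB$ is injective. Let $\cB(v,p)=0$. The last component gives $v\in\cV$, and (a) then gives $v=0$. Finally $\cB(0,p)=(-\rho^*p,0)$, and $\rho^*$ is injective on $E=\imm\rho$.
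\end{proof}

\subsection{Integration by parts}

For an interval $\Delta=[t_-,t_+]$ and $u\in L^2(\Delta,\R^k)$ put
\[
\kappa_\Delta(u)=-\int_\Delta\sigma\Big(\int_{t_-}^tZ_\tau u_\tau d\tau,\,Z_tu_t\Big)dt .
\]
The next identity is Goh's transformation, which is also the starting point of \cite{A,B2}.

\begin{lemma}\label{lem:goh}
Let $Z$ be $C^1$ on $\Delta$, and put $w_t=\int_{t_-}^tu_\tau d\tau$ and $z_t=\int_{t_-}^t\dot Z_\tau w_\tau d\tau$. Then
\[
\kappa_\Delta(u)=\int_\Delta\big(-\langle Aw,\dot w\rangle+\langle Cw,w\rangle-\sigma(z,\dot z)\big)dt+\sigma(z,Zw)\big|_{t=t_+}.
\]
\end{lemma}

\begin{proof}
We have $\int_{t_-}^tZ_\tau u_\tau d\tau=Z_tw_t-z_t$. So the integrand of $\kappa_\Delta$ is $-\langle Aw,\dot w\rangle+\sigma(z,\frac d{dt}(Zw)-\dot z)$. Now use $\sigma(z,\frac d{dt}(Zw))=\frac d{dt}\sigma(z,Zw)+\sigma(Zw,\dot Zw)$.
\end{proof}

\begin{rmrk}
Since $T_0$ and $T_1$ are arbitrary, Theorem~\ref{thm:main} also applies to singular extremals. Suppose that the endpoints are fixed, that $Z$ is $C^1$, and that $H\equiv0$, $A\equiv0$ and $C_t>0$. The second variation is then $\kappa_{[0,1]}$ on $\{\int X_tu_t\,dt=0\}$. By Lemma~\ref{lem:goh} and one more integration by parts, in the variables $(w_1,w)$ it is the form with data $(H,Z,T_0,T_1,B)=(-C,\dot Z,0,X_1,-X_1^*Y_1)$.
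\end{rmrk}

\section{Hill-type formulas}\label{sec:hill}

We now apply Theorem~\ref{thm:main} to periodic and quasi-periodic problems, and then give two examples on the limits of our results.

\subsection{Systems with drift}

Let $N$ be the graph of a diffeomorphism $F$ of $M$, so that $Ann(N)$ is the graph of its cotangent lift $\hat F$. The map $\Xi=\hat F_*^{-1}\tilde\Phi_*$ is symplectic and preserves $\Pi$. Hence
\[
\Xi(p,q)=\big((P^*)^{-1}(p+Rq),\,Pq\big)
\]
with $P$ invertible and $R$ symmetric. Let $\Phi_1$ be the fundamental solution of the Jacobi equation at time $1$, and put $\Psi=\Xi\Phi_1$. When the maximized Hamiltonian is $C^2$, $\tilde\Phi_*\Phi_1$ is the linearized extremal flow \cite[Chapter 21]{AS}, so $\Psi$ is the monodromy matrix.

\begin{thm}[Hill's formula]\label{thm:hill}
Assume \eqref{L} and $E=\R^n$. For $Q_0=Q_{0,G}$, with $x$ the displacement of the initial point and $D=P^{-1}-I$,
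\[
\det Q=\frac{(-1)^n\det(\Psi-I)}{\det P\,\det G\,\det(\Gamma+DG^{-1}D^*)} .
\]
\end{thm}

\begin{proof}
Here $\Lambda=\{(\eta,\Xi^{-1}\eta)\}$, so $T_0=I$, $T_1=P^{-1}$ and $B=(P^*)^{-1}RP^{-1}$. With $(p',q')=\Psi(p,x)$, the map \eqref{eq:M} becomes
\[
(x,p)\mapsto\big(p'-p-B(q'-x),\ P^{-1}(q'-x)\big).
\]
Its determinant is $(-1)^n\det(\Psi-I)/\det P$, where the sign comes from exchanging $x$ and $p$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:standard}.
\end{proof}

\subsection{Driftless systems}

Consider periodic trajectories of $\dot q=u$ in $\R^n$ with cost
\[
\tfrac12|u|^2+\langle L_tq,u\rangle-\tfrac12\langle R_tq,q\rangle ,
\]
where $L_t$ and $R_t=R_t^*$ are bounded and measurable. Then $P=\Gamma=I$ and $D=0$, so
\begin{equation}\label{eq:driftless}
\det Q=(-1)^n\det(\Psi-I)/\det G .
\end{equation}
The scalar product $\int_0^1(|\dot q|^2+|q|^2)dt$ is $Q_{Y^0,B^0}$ with $Y^0_t=-tI$ and $B^0=I$. With this choice the denominator in \eqref{eq:driftless} becomes $(2\cosh1-2)^n$. For $L=0$ this is the classical Hill formula \cite{BT}.

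\begin{rmrk}
Formula \eqref{eq:driftless} differs from \cite[Theorem 2]{B} by a factor $e^{-n}$, which should be deleted there. (The factor $2^{-n}$ in \cite{B} appears because our $G$ is the sum of the two endpoint metrics.) As a check, take $n=1$, $L=0$ and $R=b^2$ with $b$ small. One eigenvalue of $I+K$ is $-b^2/G+O(b^4)$, the product of the others is $1+O(b^2)$, and $\det(\Psi-I)=4\sin^2(b/2)$.
\end{rmrk}

\subsection{Two examples}

\emph{The second term is present for constant coefficients.} Take $\dot q=u$ in $\R^3$ with fixed endpoints and cost
\[
\tfrac12|u|^2+a(q^1u^2-q^2u^1)-\tfrac12b^2(q^3)^2,\qquad a,b>0 .
\]
This is the direct sum of Examples 1 and 2 of \cite{A}. The eigenvalues of $K$ are $\pm a/(\pi j)$, each double, and $-b^2/(\pi j)^2$, for $j\ge1$. Thus $\cN_-(r)=2ar/\pi+b\sqrt r/\pi+O(1)$, in agreement with Theorem~\ref{thm:weyl}. So the remainder $O(j^{-3/2})$ of \cite{B2} is optimal, and the remainder $O(j^{-5/3})$ stated in \cite{A} does not hold in general. The determinant formula of \cite{A} is not affected.

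\medskip
\emph{The sign condition in \eqref{L} is needed.} We adapt an example from \cite[Section 3.3]{HOW}. Take $n=1$, $k=2$, fixed endpoints and $-H=\mathrm{diag}(1,-1)$. Let $X=(1,0)$, $Y=0$ on $[0,\frac12]$, and $X=(1,1)$, $Y=(1,-1)$ on $(\frac12,1]$. Define $K$ by the indefinite product $-\int\langle Hu,u\rangle dt$. With $Y$ replaced by $sY$, the Jacobi equation $\dot\eta=-ZH^{-1}Z^*J\eta$ gives $\dot p=0$, $\dot q=p$ on the first half and $\dot q=-2sq$ on the second. Hence $\fp(s)/\fp(0)=e^{-s}$. This function has no zeros, so $K$ has no nonzero eigenvalue and the product in \eqref{eq:pv} equals $1$.

\section{Proof of the main theorem}\label{sec:proof1}

The proof has two parts. We first show that the perturbation determinant of a self-adjoint operator with respect to a Volterra operator is a principal value product. We then use the bordered operator to write $\fp(s)/\fp(0)$ as such a determinant. No eigenvalue asymptotics are needed. Real Hilbert spaces are complexified when necessary.

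\begin{prop}\label{prop:krein}
Let $K$ be a self-adjoint operator on a real Hilbert space, and let $V$ be a quasinilpotent Hilbert--Schmidt operator such that $K-V$ has finite rank. Put
\[
f(s)=\det\big((I+sV)^{-1}(I+sK)\big).
\]
Then the limits \eqref{eq:pv} exist, and they equal $f(s)$ and $f'(0)$.
\end{prop}

\begin{proof}
Write $F=K-V$ and $I+sK=(I+sV)(I+S)$, where $S=s(I+sV)^{-1}F$. Since $\det_2(I+sV)=1$, the rules (A) of the Appendix give
\[
{\det}_2(I+sK)=\det(I+S)\,e^{-\tr S-s\tr(VS)}=f(s)\,e^{-s\tr F}.
\]
Therefore
\begin{equation}\label{eq:hadamard}
f(s)=e^{s\tr F}\prod_\mu(1+s\mu)e^{-s\mu}.
\end{equation}
So $f$ is entire, $f(0)=1$, $f'(0)=\tr F$, and the zeros of $f$ are the numbers $-1/\mu$ with their multiplicities.

For nonreal $s$ we have $1/f(s)=\det(I-s(I+sK)^{-1}F)$. Since $F$ has finite rank, polarization shows that this is a polynomial in finitely many functions of the form
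\[
m(s)=s\langle(I+sK)^{-1}e,e\rangle=\int\frac{s}{1+s\mu}\,d\varsigma_e(\mu),
\]
where $\varsigma_e\ge0$ is the spectral measure of a vector $e$. The imaginary part of the integrand is $\imm s/|1+s\mu|^2$, so $\imm m$ does not change sign in the upper or in the lower half-plane. Hence $m$, $1/f$ and $f$ are of bounded type in both half-planes. By (B),
\[
f(s)=e^{ias}\lim_{\epsilon\to0}\prod_{|\mu|>\epsilon}(1+s\mu)\qquad\text{with }a\in\R .
\]
Both $f$ and the product are real on the real axis, so $a=0$. Comparing with \eqref{eq:hadamard} at a real $s\ne0$ with $f(s)\neq0$ gives $\sum_{|\mu|>\epsilon}\mu\to\tr F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:standard}]
Let $\cB_s$ and $V_s$ be the operators associated with $(Y^0+s(Y-Y^0),B^0+s(B-B^0))$. They are affine in $s$. By Lemma~\ref{lem:bordered}, $\cB_0$ is invertible and $\fp(s)=\det((I+V_s)^{-1}\cB_s)$. In particular $\fp(0)\ne0$.

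\step1{$\fp(s)/\fp(0)$ is a perturbation determinant.}
Put
\[
\tilde K=\cB_0^{-1}(\cB_1-\cB_0),\qquad \tilde V=(I+V_0)^{-1}(V_1-V_0).
\]
The operator $\tilde V$ is Hilbert--Schmidt. It is quasinilpotent because $I+s\tilde V=(I+V_0)^{-1}(I+V_s)$ is invertible for every $s\in\mathbb C$. The difference $\tilde K-\tilde V$ has finite rank. With $S=(I+V_0)^{-1}\cB_0$,
\[
(I+V_s)^{-1}\cB_s=\big[(I+s\tilde V)^{-1}S(I+s\tilde V)\big]\big[(I+s\tilde V)^{-1}(I+s\tilde K)\big].
\]
Both factors are finite rank perturbations of $I$, and $\det S=\fp(0)$. Hence
\begin{equation}\label{eq:pert}
\fp(s)/\fp(0)=\det\big((I+s\tilde V)^{-1}(I+s\tilde K)\big).
\end{equation}

\step2{Replacing $\tilde K$ by $K$.}
Let $(v',p')=\tilde K(v,p)$, so that $\cB_0(v',p')=(\cB_1-\cB_0)(v,p)$. By \eqref{eq:B}, the right-hand side does not depend on $p$ and its last component is zero. So $\tilde K$ vanishes on $E$, and $v'\in\cV$. If $v\in\cV$, Lemma~\ref{lem:bordered}(a) gives $Q_0(v',w)=(Q-Q_0)(v,w)$ for all $w\in\cV$, that is, $v'=Kv$.

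Thus, in the splitting $\cV^\perp\oplus\cV\oplus E$, the operator $\tilde K$ is block lower triangular with diagonal $\hat K=0\oplus K\oplus0$. Since $\cV^\perp$ and $E$ have finite dimension, $\tilde K-\hat K$ has finite rank. For nonreal $s$, the operator $(I+s\hat K)^{-1}(I+s\tilde K)$ is a unipotent finite rank perturbation of $I$, so its determinant is $1$. We may therefore replace $\tilde K$ by $\hat K$ in \eqref{eq:pert}, for all $s$ by continuity.

The operator $\hat K$ is self-adjoint for the equivalent scalar product that uses $Q_0$ on $\cV$. Proposition~\ref{prop:krein} now gives both formulas of the theorem.

\step3{The constants.}
Let $Q_0=Q_{0,G}$. The Jacobi equation for $sY$ reads
\[
\dot p=sYu,\qquad \dot q=Xu,\qquad u=X^*p-sY^*q .
\]
Up to $O(s^2)$ it gives $p_1=p+s\Theta p$ and $q_1=T_0x+\Gamma p+s(\Omega p-\Theta^*T_0x)$. So the two block matrices in Corollary~\ref{cor:standard} are the value and the derivative of \eqref{eq:M} at $s=0$. The corollary follows from Schur's and Jacobi's formulas.

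The matrix $\Gamma+DG^{-1}D^*$ is positive definite on $E$, so $\fD(0,G)>0$. For a general $Q_0$, all forms on the segment from $Q_{0,G}$ to $Q_0$ are positive definite. By Lemma~\ref{lem:bordered}, $\fD$ does not vanish along this segment, so $\fp(0)>0$.
\end{proof}

\section{Proof of the Weyl law}\label{sec:proof2}

The counting function is almost additive with respect to the time interval. On each interval, Lemma~\ref{lem:goh} reduces it to a Sturm--Liouville problem, which we estimate uniformly by a Pr\"ufer transformation. On intervals of length comparable to $r^{-1/2}$, the kernel of the Goh matrix decouples from its complement and produces the second term.

The substitution $Y\mapsto-Y$ changes the signs of $\kappa_\Delta$, $A$ and $C$, so it is enough to study $\cN_+$. Let $\nu_\Delta(r)$ be the negative index of $\|u\|^2-r\kappa_\Delta(u)$ on $L^2(\Delta,\R^k)$, and put
\[
\cR_\Delta(r)=\nu_\Delta(r)-\frac r{2\pi}\int_\Delta\tr|A_t|\,dt .
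\]
On the subspace $\{x=0,\ \int_0^1Z_tu_tdt=0\}$ of $\cV$ we have $Q_0(v)=\|u\|^2$ and $(Q-Q_0)(v)=\kappa_{[0,1]}(u)$. Restriction to a subspace of codimension $m$ lowers an index by at most $m$. Hence
\[
|\cN_+(r)-\nu_{[0,1]}(r)|\le d+2n .
\]

\subsection{Uniform estimates}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] If $\Delta$ is cut into $m$ intervals $\Delta_j$, then $|\nu_\Delta-\sum_j\nu_{\Delta_j}|\le2nm$.
\item[(b)] $\nu_\Delta(r)\le2n(1+r\|Z\|^2_{L^2(\Delta)})$.
\item[(c)] Fix $r$. If $Z'$ is close enough to $Z$ in $L^2(\Delta)$, then the corresponding values of $\cR_\Delta(r)$ differ by at most $2n+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The conditions $\int_{\Delta_j}Z_tu_tdt=0$ define a subspace of codimension at most $2nm$, on which $\kappa_\Delta=\bigoplus_j\kappa_{\Delta_j}$.

(b) Cut $\Delta$ into $\lceil r\|Z\|_{L^2}^2\rceil$ intervals carrying equal parts of $\int\|Z_t\|^2dt$. Since $|\kappa_{\Delta_j}(u)|\le\|Z\|^2_{L^2(\Delta_j)}\|u\|^2$, every $\nu_{\Delta_j}(r)$ is zero. Apply (a).

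(c) On the subspace $\{\int_\Delta Z_tu_tdt=0\}$, the self-adjoint operator of $\kappa_\Delta$ coincides with a Volterra operator. Its nonzero eigenvalues therefore have multiplicity at most $2n$. This operator, in norm, and the number $\int_\Delta\tr|A_t|dt$ depend continuously on $Z\in L^2$.
\end{proof}

Let $A$ be a skew-symmetric $C^1$ matrix function on $\Delta$, and let $C$ be a symmetric continuous one, both of size $k$. Denote by $\iota(A,C)$ the negative index on $H^1_0(\Delta,\R^k)$ of
\[
\int_\Delta\big(|\dot w|^2+r\langle Aw,\dot w\rangle-r\langle Cw,w\rangle\big)dt .
\]
It is nondecreasing in $C$.

\begin{lemma}\label{lem:prufer}
Put $e=\int_\Delta(\|C\|+\|\dot A\|)dt$. There is a constant $c$, depending only on $k$, such that
\[
\Big|\iota(A,C)-\frac r{2\pi}\int_\Delta\tr|A|\,dt\Big|\le c\Big(1+\min\big\{\sqrt{r|\Delta|e},\ e\sup_\Delta\|A^{-1}\|\big\}\Big).
\]
The second term of the minimum is omitted unless $A$ is invertible on $\Delta$.
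\end{lemma}

\begin{proof}
The integrand equals $|\dot w+\frac r2Aw|^2-\langle Ww,w\rangle$ with $W=\frac{r^2}4A^*A+rC$. We first show that, for every positive definite $C^1$ matrix $S_t$ commuting with $A_t$,
\begin{equation}\label{eq:prufer}
\Big|\pi\iota(A,C)-\int_\Delta\tr S\,dt\Big|\le k\pi+k\int_\Delta\|S^{-1}\|\big(\|W-S^2\|+\|\dot S\|\big)dt .
\end{equation}

\step1{Removing the first order term.}
Let $O_t$ be an orthogonal solution of $\dot O=-\frac r2AO$. Substitute $w=O\tilde w$, and replace $W$ and $S$ by $O^*WO$ and $O^*SO$. Since $S$ commutes with $A$, we have $\frac d{dt}(O^*SO)=O^*\dot SO$. So neither side of \eqref{eq:prufer} changes, and we may assume that the form is $\int(|\dot w|^2-\langle Ww,w\rangle)dt$.

\step2{The matrix Pr\"ufer angle \textup{(cf.\ \cite[Chapter 10]{At})}.}
Let $\mathsf w$ be the matrix solution of $\ddot{\mathsf w}+W\mathsf w=0$ with $\mathsf w(t_-)=0$ and $\dot{\mathsf w}(t_-)=I$. Put
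\[
R=S^{1/2},\quad \mathsf a=R\mathsf w,\quad \mathsf b=R^{-1}\dot{\mathsf w},\quad \mathsf g=\mathsf a^*\mathsf a+\mathsf b^*\mathsf b,\quad \mathsf z=\mathsf b+i\mathsf a .
\]
Since $\mathsf a^*\mathsf b$ is symmetric, $\mathsf z\mathsf g^{-1/2}$ is unitary. So is $\mathsf u=\mathsf z\bar{\mathsf z}^{-1}$. Moreover $\mathsf u(t_-)=I$ and $\ker(\mathsf u-I)=\bar{\mathsf z}\ker\mathsf w$. Differentiating, and writing $\dagger$ for the Hermitian adjoint, we find $-i\mathsf u^{-1}\dot{\mathsf u}=2(\bar{\mathsf z}^{-1})^\dagger\mathsf m\,\bar{\mathsf z}^{-1}$, where
\[
\mathsf m=\mathsf b^*\dot{\mathsf a}-\mathsf a^*\dot{\mathsf b}
=\mathsf b^*S\mathsf b+\mathsf a^*R^{-1}WR^{-1}\mathsf a+\mathsf b^*\dot RR^{-1}\mathsf a+\mathsf a^*R^{-1}\dot R\mathsf b .
\]
The form $\mathsf m$ is positive definite on $\ker\mathsf w$, so the eigenvalues of $\mathsf u$ pass through $1$ only counterclockwise. By (C), $\iota$ is the number of these passages in $(t_-,t_+)$. The total increment of the $k$ eigenphases is $2\int\tr(\mathsf g^{-1}\mathsf m)dt$. Therefore
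\[
\Big|\pi\iota-\int_\Delta\tr(\mathsf g^{-1}\mathsf m)\,dt\Big|\le k\pi .
\]
Unitarity of $\mathsf z\mathsf g^{-1/2}$ gives $\mathsf a\mathsf g^{-1}\mathsf a^*+\mathsf b\mathsf g^{-1}\mathsf b^*=I$, whence
\[
|\tr(\mathsf g^{-1}\mathsf m)-\tr S|\le k\|S^{-1}\|\|W-S^2\|+2k\|\dot R\|\|R^{-1}\| .
\]
Finally, $R\dot R+\dot RR=\dot S$ implies $2\|\dot R\|\le\|R^{-1}\|\|\dot S\|$. This proves \eqref{eq:prufer}.

\step3{The choice of $S$.}
Take $S=\frac r2(A^*A+\beta^2)^{1/2}$ with a constant $\beta\ge0$, and suppose that $S\ge\frac r2m$ with $m\ge\beta$ and $m>0$. Then
\[
W-S^2=rC-\tfrac14r^2\beta^2,\qquad 0\le\tr S-\tfrac r2\tr|A|\le\tfrac12kr\beta .
\]
The matrix $2S/r$ is a $1$-Lipschitz function of the Hermitian matrix $iA$. Such functions are $1$-Lipschitz for the Hilbert--Schmidt norm, so $\|\dot S\|\le\frac r2\sqrt k\|\dot A\|$. By \eqref{eq:prufer}, the quantity to be estimated is at most $c(1+r\beta|\Delta|+e/m)$. For the first bound, optimize over $m=\beta>0$. For the second, take $\beta=0$ and $1/m=\sup\|A^{-1}\|$.
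\end{proof}

Let $Z$ be smooth on $\Delta$, and let $v_\Delta=\int_\Delta\|\dot Z\|dt$. In Lemma~\ref{lem:goh} we have
\[
\Big|\int_\Delta\sigma(z,\dot z)\,dt\Big|\le\Big(\int_\Delta\|\dot Z\||w|\,dt\Big)^2\le v_\Delta\int_\Delta\|\dot Z\||w|^2dt .
\]
The condition $w(t_+)=0$ has codimension $k$, so
\begin{equation}\label{eq:sandwich}
\iota(A,C-v_\Delta\|\dot Z\|I)\le\nu_\Delta(r)\le\iota(A,C+v_\Delta\|\dot Z\|I)+k .
\end{equation}
For both outer terms, $e\le(3\sup\|Z\|+v_\Delta)v_\Delta$.

Now let $Z$ have bounded variation, and let $v_\Delta$ be its variation on the interior of $\Delta$. Extend $Z$ from this interior by constants and mollify. This increases neither the supremum nor the variation. Lemmas~\ref{lem:basic}(c) and~\ref{lem:prufer} then give
\begin{equation}\label{eq:uniform}
|\cR_\Delta(r)|\le c_Z\big(1+\sqrt{r|\Delta|v_\Delta}\big),
\end{equation}
with $c_Z$ independent of $r$ and $\Delta$.

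\begin{proof}[Proof of Theorem~\ref{thm:weyl}(i) and (iii)]
For (iii), cut $[0,1]$ into finitely many intervals, in the interior of which $Z$ has small oscillation. On each of them the mollifications of $Z$ stay close to $Z$, so their Goh matrices are uniformly invertible. Apply \eqref{eq:sandwich}, the second bound of Lemma~\ref{lem:prufer}, and Lemma~\ref{lem:basic}(a),(c).

For smooth $Z$, (i) follows from \eqref{eq:uniform}. In general, choose a smooth $Z'$ with $\|Z-Z'\|_{L^2}\le\epsilon<1$, and mark its quantities with a prime. Put
\[
g_t=\epsilon^{-1}\|Z_t-Z_t'\|^2+\epsilon(\|Z_t\|^2+\|Z_t'\|^2).
\]
Then $\int_0^1g\le c\epsilon$ with $c$ depending only on $Z$. By the Cauchy--Schwarz inequality, $|\kappa_\Delta(u)-\kappa'_\Delta(u)|\le\|u\|^2\int_\Delta g$ for every $\Delta$.

Cut $[0,1]$ into $m=\lceil r\sqrt\epsilon\rceil$ intervals $\Delta_j$ carrying equal parts of $\int g$. On the subspace where all $\int_{\Delta_j}Zu$ and $\int_{\Delta_j}Z'u$ vanish, we have $r|\kappa-\kappa'|\le c\sqrt\epsilon\|u\|^2$. For small $\epsilon$ it follows that
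\[
\nu'\Big(\frac r{1+c\sqrt\epsilon}\Big)-4nm\le\nu(r)\le\nu'\Big(\frac r{1-c\sqrt\epsilon}\Big)+4nm .
\]
Divide by $r$, let $r\to\infty$, and then let $\epsilon\to0$, so that $\xi'\to\xi$.
\end{proof}

\subsection{The second term}

In this subsection $Z$ has bounded variation and is right continuous. We write $h(t)=\frac1\pi\tr\sqrt{(C_t^\circ)_+}$. Since $h^2\le k^2\|Z\|\|\dot Z\|$, we have $h\in L^2$.

\begin{prop}\label{prop:local}
There is a constant $c_0=c_0(n,k)$ such that the following holds for almost every $t_0$ and every $L>0$. If $\Delta\ni t_0$ has length $\ell\to0$ and $r\ell^2\to L^2$, then
\[
\limsup|\cR_\Delta(r)-Lh(t_0)|\le c_0 .
\]
\end{prop}

\begin{proof}
\step1{The choice of $t_0$.}
By Lebesgue's differentiation theorem for measures, for almost every $t_0$ we can write
\begin{equation}\label{eq:taylor}
Z_t=Z_{t_0}+(t-t_0)\dot Z_{t_0}+\Upsilon_t,\qquad \sup_\Delta\|\Upsilon\|+\mathrm{Var}_\Delta\Upsilon=o(\ell).
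\end{equation}
Let $P_t$ be the orthogonal projection onto $\ker A_t$, and put $P=P_{t_0}$. A subset of $\R$ has at most countably many isolated points. So we may assume that $t_0$ is a limit of points $t_j\ne t_0$ with $\operatorname{rank}A_{t_j}=\operatorname{rank}A_{t_0}$. Then $P_{t_j}\to P$ and $P(A_{t_j}-A_{t_0})P_{t_j}=0$. Dividing by $t_j-t_0$ gives
\begin{equation}\label{eq:flat}
P\dot A_{t_0}P=0 .
\end{equation}

\step2{Smoothing and block diagonalization.}
For each $\Delta$ and $r$, replace $\Upsilon$ by a fine enough mollification. This preserves \eqref{eq:taylor}, in which $Z_{t_0}$ and $\dot Z_{t_0}$ keep their original values. It changes $\cR_\Delta(r)$ by at most $2n+1$.

For skew-symmetric $A$ near $A_{t_0}$, the spectral projection belonging to the eigenvalues near $0$ is real and depends smoothly on $A$. Hence there is a smooth orthogonal matrix $O(A)$, with $O(A_{t_0})=I$, such that $O(A)^*AO(A)$ commutes with $P$. Replace $Z_t$ by $Z_tO(A_t)$. This is an isometric change of the control, so $\cR_\Delta(r)$ does not change.

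The new $Z_t$ is a fixed smooth function of the old one. It therefore satisfies \eqref{eq:taylor}, with $\dot Z_{t_0}$ replaced by $\dot Z_{t_0}+Z_{t_0}O_1$ for some matrix $O_1$. Since $PA_{t_0}=0$, the matrix $PZ_{t_0}^*J\dot Z_{t_0}P$ is unchanged. Its symmetric part is $-C^\circ_{t_0}$ and its skew part is $\frac12P\dot A_{t_0}P$. So $C_{t_0}^\circ$ and \eqref{eq:flat} are preserved.

We now have $A_t=A_t^1\oplus A_t^2$ on $\ker P\oplus\imm P$. The block $A^1$ is uniformly invertible, and $\int_\Delta\|\dot A^1\|=O(\ell)$. By \eqref{eq:taylor} and \eqref{eq:flat}, $\sup_\Delta\|A^2\|=o(\ell)$.

\step3{Decoupling.}
Let $\tilde C$ be either of the matrices $C\pm v_\Delta\|\dot Z\|I$ in \eqref{eq:sandwich}. By \eqref{eq:taylor}, $\int_\Delta\|\tilde C\|=O(\ell)$ and $\int_\Delta\|P\tilde CP-C^\circ_{t_0}\|=o(\ell)$. For $w^1\in\ker P$ and $w^2\in\imm P$,
\[
2|\langle\tilde Cw^1,w^2\rangle|\le\|\tilde C\|\big(\ell^{-1/2}|w^1|^2+\ell^{1/2}|w^2|^2\big).
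\]
So $\tilde C$ lies between two block diagonal matrices, each of the form $C^1\oplus C^2$ with
\[
\int_\Delta\|C^1\|\,dt=O(\ell^{1/2}),\qquad \int_\Delta\|C^2-C_{t_0}^\circ\|\,dt=o(\ell).
\]
It is enough to estimate $\iota(A^1,C^1)+\iota(A^2,C^2)$ for such matrices.

\step4{The two blocks.}
By the second bound of Lemma~\ref{lem:prufer}, $\iota(A^1,C^1)$ differs from $\frac r{2\pi}\int_\Delta\tr|A^1|$ by at most $c+o(1)$. We also have $r\int_\Delta\tr|A^2|=o(r\ell^2)=o(1)$.

In the second block, rescale $\Delta$ to $[0,1]$ and multiply the form by $\ell$. It becomes
\[
\int_0^1\big(|w'|^2+r\ell\langle A^2w,w'\rangle-r\ell^2\langle C^2w,w\rangle\big)d\tau .
\]
Here $r\ell A^2\to0$ uniformly and $r\ell^2C^2\to L^2C^\circ_{t_0}$ in $L^1(0,1)$. Since $H_0^1\subset L^\infty$, these forms converge in norm to
\[
\int_0^1\big(|w'|^2-L^2\langle C^\circ_{t_0}w,w\rangle\big)d\tau .
\]
Eventually, therefore, $\iota(A^2,C^2)$ lies between the index of the limit form and its index plus its nullity. These two numbers count the pairs $(j,\chi)$, with $j\ge1$ and $\chi$ a positive eigenvalue of $C^\circ_{t_0}$, for which $\pi j<L\sqrt\chi$ and $\pi j\le L\sqrt\chi$ respectively. Both are within $k$ of $Lh(t_0)$. All the errors are thus bounded in terms of $n$ and $k$.
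\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}(ii)]
Fix $L>0$ and cut $[0,1]$ into $m=\lceil\sqrt r/L\rceil$ intervals $\Delta_j$ of length $\ell=1/m$. Let $\psi_r$ be the step function equal to $\cR_{\Delta_j}(r)$ on $\Delta_j$. By \eqref{eq:uniform},
\[
\int_0^1\psi_r^2\,dt\le2c_Z^2\big(1+r\ell^2\,\mathrm{Var}Z\big)\le2c_Z^2\big(1+L^2\,\mathrm{Var}Z\big).
\]
So the functions $(|\psi_r-Lh|-c_0)_+$ are bounded in $L^2$. By Proposition~\ref{prop:local} they tend to $0$ almost everywhere, and hence in $L^1$. Lemma~\ref{lem:basic}(a) gives $|\cR_{[0,1]}(r)-m\int_0^1\psi_r\,dt|\le2nm$. Therefore
\[
\limsup_{r\to\infty}\Big|\frac{\cR_{[0,1]}(r)}{\sqrt r}-\int_0^1h\,dt\Big|\le\frac{c_0+2n}{L}.
\]
Letting $L\to\infty$ proves the two-term law.

Put $\delta(r)=\cN_+(r)-\cN_-(r)$ and $\tau(r)=\tr K-\sum_{|\mu|>1/r}\mu$. Summation by parts gives
\[
\tau(r)=-\frac{\delta(r)}r+\int_r^\infty\frac{\delta(y)}{y^2}\,dy=\frac{\gamma_+-\gamma_-}{\sqrt r}+o(r^{-1/2}).
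\]
By (i), $\sum_{|\mu|\le\epsilon}\mu^2=O(\epsilon)$. So the factors with $|\mu|\le\epsilon$ contribute $\exp(s\tau(1/\epsilon)+O(\epsilon))$ to the determinant. Theorem~\ref{thm:main} now gives the second formula.
\end{proof}

\subsection{Continuous data}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}(iv)]
We keep the notation $\delta$ and $\tau$. Summation by parts gives $\delta(r)=\int_0^r\tau(y)dy-r\tau(r)$. Put $\bar\omega(r)=\frac1r\int_0^r\omega(y)dy$, so that $\omega\le\bar\omega\to0$. If $\tau=O(\omega)$, then $\delta(r)=O(r\bar\omega(r))$. For $k=1$ we have $A=0$ and $\xi=0$, and always $\delta\le\cN_+$. It is therefore enough to construct $Z$ such that
\[
\delta(r_j)\ge r_j\sqrt{\bar\omega(r_j)}\qquad\text{along a sequence }r_j\to\infty .
\]

Let $\nu^-_\Delta$ be the analogue of $\nu_\Delta$ for $-\kappa_\Delta$. Take a nonzero $\chi\in C_c^\infty(0,1)$ and put $\hat Z_t=\chi(t)\binom{-t}{1}$. For $\hat Z$ we have $C=\chi^2$, so $\gamma_+>0=\gamma_-$. By (ii) there is $r_0$ such that $\nu_{[0,1]}(r_0)-\nu^-_{[0,1]}(r_0)\ge8$ for $\hat Z$.

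Fix $a\in(0,1)$ and put $\theta=a^2/2$. On $[2^{-j},2^{1-j}]$, let $Z$ consist of $m_j$ consecutive copies of $a^j\hat Z$, each compressed to length $2^{-j}/m_j$. Put $Z_0=0$. Then $Z$ is continuous. The eigenvalues of each copy are those of $\hat Z$ multiplied by $\theta^j/m_j$. Set $r_j=r_0m_j\theta^{-j}$, and evaluate $\nu-\nu^-$ at $r_j$ on the following pieces of $[0,1]$.
\begin{itemize}
\item Each of the $m_j$ copies contributes at least $8$.
\item On $[0,2^{-j}]$, Lemma~\ref{lem:basic}(b) gives $\nu^-\le2+2r_0m_j\|\hat Z\|_{L^2}^2\,\theta/(1-\theta)$. We fix $a$ so small that this is at most $2+m_j$ for all $j$.
\item On $[2^{1-j},1]$ the function $Z$ is smooth and depends only on $m_1,\dots,m_{j-1}$. By \eqref{eq:uniform}, $\nu^-=O(\sqrt{r_j})$ there, which is at most $m_j$ if $m_j$ is large.
\end{itemize}
Lemma~\ref{lem:basic}(a), applied to both signs, costs at most $4(m_j+2)$. Hence $\delta(r_j)\ge2m_j-O(1)$, with an absolute constant. Choosing the $m_j$ inductively and large enough, we get $\delta(r_j)\ge m_j=r_j\theta^j/r_0\ge r_j\sqrt{\bar\omega(r_j)}$.
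\end{proof}

\appendix
\section{Classical results used in the proofs}

\noindent\textbf{(A) Regularized determinants} \cite[Chapter 9]{S}. For a Hilbert--Schmidt operator $S$, $\det_2(I+S)=\prod(1+\mu)e^{-\mu}$, where the product is over the eigenvalues with algebraic multiplicity. If $S$ is trace class, then $\det_2(I+S)=\det(I+S)e^{-\tr S}$. For Hilbert--Schmidt operators $S$ and $S'$,
\[
{\det}_2\big((I+S)(I+S')\big)={\det}_2(I+S)\,{\det}_2(I+S')\,e^{-\tr(SS')}.
\]

\medskip
\noindent\textbf{(B) The theorems of Krein and Cartwright--Levinson} \cite[Lectures 16 and 17]{L}. A function is of \emph{bounded type} in a half-plane if it is a quotient of two bounded holomorphic functions there. Such functions form a field, which contains every holomorphic function whose imaginary part does not change sign. If an entire function $f$ is of bounded type in the upper and in the lower half-plane, then it has exponential type and $\int_\R(1+x^2)^{-1}\log^+|f(x)|\,dx<\infty$. If moreover $f(0)=1$ and $s_j$ are its zeros, then for some $a\in\R$
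\[
f(s)=e^{ias}\lim_{R\to\infty}\prod_{|s_j|<R}(1-s/s_j).
\]

\medskip
\noindent\textbf{(C) The Morse index theorem} (see \cite[\S15]{Mi}). Let $W_t$ be symmetric and continuous on $[t_-,t_+]$. Let $\mathsf w$ solve $\ddot{\mathsf w}+W\mathsf w=0$ with $\mathsf w(t_-)=0$ and $\dot{\mathsf w}(t_-)=I$. Then the negative index of $\int(|\dot w|^2-\langle Ww,w\rangle)dt$ on $H_0^1$ equals $\sum_{t_-<t<t_+}\dim\ker\mathsf w(t)$.

\begin{thebibliography}{99}
\bibitem{A} A.~A.~Agrachev, \emph{Spectrum of the second variation}, Proc. Steklov Inst. Math. 304 (2019); arXiv:1807.10527.
\bibitem{ABB} A.~Agrachev, S.~Baranzini, I.~Beschastnyi, \emph{Index theorems for graph-parametrized optimal control problems}, Nonlinearity 36 (2023).
\bibitem{AS} A.~A.~Agrachev, Yu.~L.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.
\bibitem{At} F.~V.~Atkinson, \emph{Discrete and Continuous Boundary Problems}, Academic Press, 1964.
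\bibitem{B} S.~Baranzini, \emph{Functional determinants for the second variation}, arXiv:2212.13455.
\bibitem{B2} S.~Baranzini, \emph{Operators arising as second variation of optimal control problems and their spectral asymptotics}, arXiv:2107.12290.
\bibitem{BT} S.~V.~Bolotin, D.~V.~Treschev, \emph{Hill's formula}, Russian Math. Surveys 65 (2010); arXiv:1006.1532.
\bibitem{GM} F.~Gesztesy, K.~A.~Makarov, \emph{(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited}, Integral Equations Operator Theory 47 (2003).
\bibitem{GK1} I.~C.~Gohberg, M.~G.~Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.
\bibitem{GK2} I.~C.~Gohberg, M.~G.~Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.
\bibitem{HOW} X.~Hu, Y.~Ou, P.~Wang, \emph{Hill-type formula for Hamiltonian system with Lagrangian boundary conditions}, arXiv:1711.09182.
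\bibitem{L} B.~Ya.~Levin, \emph{Lectures on Entire Functions}, Transl. Math. Monographs 150, Amer. Math. Soc., 1996.
\bibitem{MS} V.~Matsaev, M.~Sodin, \emph{Entire functions and compact operators with $S_p$-imaginary component}, arXiv:math/0007012.
\bibitem{Mi} J.~Milnor, \emph{Morse Theory}, Princeton University Press, 1963.
\bibitem{R} R.~Romanov, \emph{Canonical systems and de Branges spaces}, arXiv:1408.6022.
\bibitem{S} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\end{thebibliography}

\end{document}
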